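# A Short Proof of the Upper Bound for Nonuniform Codes Correcting Asymmetric Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a nonuniform code for the Z-channel, the number of errors that a codeword must tolerate is a function of its weight. Zhou, Jiang and Bruck bounded the size of such a code by a linear program and evaluated the program by a recurrence. Their proof perturbs an optimal solution in two stages. We give a direct proof by two short inductions, one based on summation by parts and the other on subtracting consecutive equations. It applies to every tolerance function. If the function grows by at most one at each step, as it does for independent errors, we obtain exactly their theorem. If it has larger jumps, their formula can fail, and the same proof gives the correct one.

## I. Introduction

Many storage media lose a stored $1$ much more easily than a stored $0$. The simplest model of this behavior is the Z-channel, whose only errors are $1\to0$. Kløve [1] surveys the classical codes for this channel, in which all codewords tolerate equally many errors. Since a heavy word has more positions at risk than a light one, Zhou, Jiang and Bruck [2] introduced *nonuniform codes*, in which a codeword of weight $r$ tolerates $t_\downarrow(r)$ errors.

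Their main bound [2, Theorem 8] concerns the largest size $B_\beta(n,t_\downarrow)$ of such a code of length $n$, and the value $M_\beta(n,t_\downarrow)$ of a linear program recalled in Section III. It states that
$$B_\beta(n,t_\downarrow)\le M_\beta(n,t_\downarrow)=\sum_{r=0}^n y_r,$$
where $y_0=1$ and, for $1\le r\le n$,
$$y_r=\frac{1}{\binom{r}{t_\downarrow(r)}}\left[\binom{n}{r-t_\downarrow(r)}-\sum_{j=1}^{t_\downarrow(r)}y_{r-j}\binom{r-j}{t_\downarrow(r)-j}\right].\tag{1}$$
The theorem is stated for nondecreasing $t_\downarrow$, but it tacitly relies on the condition
$$t_\downarrow(r+1)\le t_\downarrow(r)+1\qquad(0\le r<n).\tag{2}$$
Without (2) it can fail, as Example 2 will show. The condition holds in the case that motivates [2].

**Example 1.** Suppose that each $1$ is lost independently with probability $p$, and fix $0<q_e<1$. Let $t_\downarrow(r)$ be the least $s$ such that a word of weight $r$ suffers more than $s$ errors with probability at most $q_e$. One additional $1$ causes at most one additional error, so (2) holds (compare [2, Lemma 1]). ∎

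We give a short, self-contained proof of both the inequality and the equality in this theorem. The proof evaluates the linear program for an arbitrary $t_\downarrow$, monotone or not, and under (2) the resulting recurrence is (1).

Section II contains the definitions and two counting facts. Section III reviews earlier bounds, proves the theorem and compares the proof with that of [2]. Section IV, which is not needed for the theorem, applies the same idea to the dual program for uniform codes. Section V concludes.

## II. Basic Properties of Nonuniform Codes

Let $w(\mathbf x)$ be the Hamming weight of $\mathbf x\in\{0,1\}^n$, and let $t_\downarrow$ be any function from $\{0,\dots,n\}$ to the nonnegative integers. The ball $\mathcal B(\mathbf x)$ consists of the words that arise from $\mathbf x$ when at most $t_\downarrow(w(\mathbf x))$ ones become zeros. A code $C\subseteq\{0,1\}^n$ *corrects $t_\downarrow$ asymmetric errors* if the balls of its codewords are pairwise disjoint.

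A word cannot lose more ones than it has, so we may assume $t_\downarrow(j)\le j$. The least weight in the ball of a word of weight $j$ is then
$$\ell(j)=j-t_\downarrow(j).$$
With the usual convention that $\binom jk=0$ for $k>j$, put
$$a(k,j)=\binom jk\Big/\binom nk\qquad(0\le k,j\le n).$$
This number is positive exactly when $k\le j$.

**Lemma 1.** *The number $a(k,j)$ is nondecreasing in $j$ and nonincreasing in $k$.*

*Proof.* The first claim is clear from the definition. The second is clear from the equivalent expression $a(k,j)=\binom{n-k}{n-j}\big/\binom nj$. ∎

The next lemma is the standard packing inequality, which also appears as [2, Lemma 4].

**Lemma 2.** *Let $C$ correct $t_\downarrow$ asymmetric errors, and let $z_j$ be its number of codewords of weight $j$. Then*
$$\sum_{j:\ \ell(j)\le k}a(k,j)\,z_j\le1\qquad(0\le k\le n).\tag{3}$$

*Proof.* If $\ell(j)\le k$, the ball of a codeword of weight $j$ contains $\binom jk$ of the $\binom nk$ words of weight $k$. The balls are disjoint. ∎

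## III. Upper Bounds

### A. Earlier Bounds

For uniform codes, Varshamov [3] gave an explicit upper bound. Goldbaum [4] treated the weight distribution as the unknown of an integer program, and Delsarte and Piret [5] strengthened the constraints. Kløve [6] relaxed such a program to one whose solution is given by a recurrence. Zhou, Jiang and Bruck [2] adapted his idea to nonuniform codes, and theirs is the only earlier proof of the nonuniform bound that we know.

For a constant number of errors, Fazeli, Vardy and Yaakobi [7] studied the dual of the program below. They proved that a recursively defined solution is feasible and optimal for up to $20$ errors, and conjectured the same for any number of errors [7, Theorem 9 and the discussion after it].

### B. The Bound for Nonuniform Codes

Call a real vector $z=(z_0,\dots,z_n)$ *feasible* if it is nonnegative, has $z_0=1$ and satisfies (3). Let $M_\beta(n,t_\downarrow)$ be the maximum of $\sum_j z_j$ over all feasible vectors. This is the program of [2], with its $k$th constraint divided by $\binom nk$.

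Put
$$m_r=\max_{0\le j\le r}\ell(j),$$
so that $0=m_0\le m_1\le\dots\le m_n$ and $m_r\le r$. Define $y_0,\dots,y_n$ by
$$\sum_{j=0}^r a(m_r,j)\,y_j=1\qquad(0\le r\le n).\tag{4}$$
Since $a(m_r,r)>0$, these equations determine the $y_r$ one after another, starting with $y_0=1$. We show that no nonnegative solution of (3) has a larger sum than $y$, and then that $y$ is feasible.

**Lemma 3.** *If $z\ge0$ satisfies (3), then $D_r:=\sum_{j=0}^r(y_j-z_j)\ge0$ for $0\le r\le n$.*

*Proof.* Every $j\le r$ occurs in constraint (3) with $k=m_r$, so $\sum_{j\le r}a(m_r,j)z_j\le1$. Subtract this from (4) and sum by parts:
$$0\le\sum_{j\le r}a(m_r,j)(y_j-z_j)=a(m_r,r)D_r-\sum_{j<r}\big[a(m_r,j+1)-a(m_r,j)\big]D_j.\tag{5}$$
The brackets are nonnegative by Lemma 1, and the last sum is empty for $r=0$. Hence $D_r\ge0$ by induction on $r$. ∎

**Lemma 4.** *The vector $y$ is feasible.*

*Proof.* For $r\ge1$, the difference of equations $r$ and $r-1$ in (4) is
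$$a(m_r,r)\,y_r=\sum_{j<r}\big[a(m_{r-1},j)-a(m_r,j)\big]y_j.\tag{6}$$
The brackets are nonnegative by Lemma 1, so $y_r\ge0$ by induction from $y_0=1$. They all vanish if $m_r=m_{r-1}$. Thus, for every $r$, either $y_r=0$ or $m_r=\ell(r)$.

Given $k$, let $r$ be the last index with $m_r\le k$. An index $j>r$ contributes nothing to (3), because either $y_j=0$ or $\ell(j)=m_j>k$. By Lemma 1 and (4), the remaining indices contribute
$$\sum_{j\le r}a(k,j)\,y_j\le\sum_{j\le r}a(m_r,j)\,y_j=1.$$
So $y$ satisfies (3). ∎

**Theorem 5.** *For every $n$ and $t_\downarrow$, the numbers defined by (4) satisfy*
$$B_\beta(n,t_\downarrow)\le M_\beta(n,t_\downarrow)=\sum_{r=0}^n y_r.$$
*If (2) holds, they are the numbers defined by (1).*

*Proof.* By Lemma 3 with $r=n$, every feasible vector has sum at most $\sum_r y_r$. By Lemma 4 this value is attained, so it equals $M_\beta(n,t_\downarrow)$. By Lemmas 2 and 3, it also bounds the size of every code.

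Under (2), the function $\ell$ is nondecreasing, so $m_r=r-t_\downarrow(r)$. Multiply (4) by $\binom n{m_r}$ and replace $j$ by $r-j$. Since $\binom{r-j}{m_r}$ equals $\binom{r-j}{t_\downarrow(r)-j}$ for $j\le t_\downarrow(r)$ and vanishes for larger $j$, the result is (1). ∎

### C. Comparison with the Original Proof

The proof in [2] first shows that some largest code contains the zero word (their Lemma 3). It then takes an optimal vector and moves mass between two selected weights to show that certain constraints are tight (their Lemma 6). A second perturbation, given as a sketch, removes the mass from a block of weights (their Lemma 7). Each perturbation requires a choice of step size, a check of the constraints and a check that the objective strictly increases.

Here (5) and (6) replace all three steps. The zero word plays no role, because our Lemma 3 does not assume $z_0=1$.

The program and recurrence (1) are due to [2], following [6]. The monotonicity in Lemma 1 is classical and also underlies the binomial estimates in [2]. Comparing partial sums and summing by parts are standard tools for greedy algorithms, familiar from the theory of polymatroids [8]. Our contribution is to apply them directly to the triangular system (4).

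The argument in [2] also identifies $y$ as the only optimal vector, and this too can be read from (5). Let $z$ be optimal, so that $D_n=0$. If $D_r=0$ and $m_r\ge1$, then (5) forces $D_{r-1}=0$, because the bracket multiplying $D_{r-1}$ is $\binom{r-1}{m_r-1}\big/\binom n{m_r}>0$. Descending from $r=n$ gives $z_r=y_r$ whenever $m_r\ge1$. If $r\ge1$ and $m_r=0$, then $z_0=y_0=1$ and the constraint $k=0$ give $z_r=y_r=0$.

Finally, condition (2) cannot be dropped from the original statement.

**Example 2.** Let $n=2$, $t_\downarrow(0)=t_\downarrow(1)=0$ and $t_\downarrow(2)=2$. This function is nondecreasing. Recurrence (1) gives $(1,2,-2)$, with sum $1$. However, the code $\{00,01,10\}$ has three codewords, and their balls are disjoint singletons. System (4) has $(m_0,m_1,m_2)=(0,1,1)$ and gives $(1,2,0)$, with the correct sum $3$. ∎

In fact, (1) produces a negative entry whenever (2) fails. Let $r$ be the first index with $\ell(r)<\ell(r-1)$. The two recurrences agree before $r$, so $y_0,\dots,y_{r-1}\ge0$ and $\sum_{j<r}a(\ell(r-1),j)y_j=1$. For $j<n$, the number $a(k,j)$ is strictly decreasing on $0\le k\le j$. Hence $\sum_{j<r}a(\ell(r),j)y_j>1$, and (1) gives $y_r<0$. Thus (2) is exactly the condition under which (1) defines a feasible vector.

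## IV. Extension to the Dual Program

Consider uniform codes correcting $t$ errors, where $1\le t\le n$. Here $\ell(j)=m_j=\max\{j-t,0\}$. The generalized sphere-packing bound of [7] is the minimum of $\sum_{k=0}^n\binom nk u_k$ over all $u\ge0$ satisfying
$$S_j(u):=\sum_{k=\ell(j)}^n\binom jk u_k\ge1\qquad(0\le j\le n).$$
The subtraction used in Lemma 4 yields a recursive optimal solution with no restriction on $t$.

**Theorem 6.** *Let $u_0=1$ and $u_k=0$ for $k>n-t$. For $k=n-t,\dots,1$ in turn, define $u_k$ by $S_{k+t}(u)=1$. Then $u$ attains the minimum, which equals $\sum_j y_j$.*

*Proof.* We have $u_{n-t}>0$. For $1\le k<n-t$, the equality $S_{k+t}(u)=S_{k+t+1}(u)$ reads
$$\binom{k+t}{k}u_k=\sum_{i>k}\left[\binom{k+t+1}{i}-\binom{k+t}{i}\right]u_i.$$
So $u\ge0$ by downward induction. Also $S_j(u)\ge u_0=1$ for $j\le t$, so $u$ satisfies all the constraints.

If $v\ge0$ satisfies the constraints, then Lemma 4 gives
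$$\sum_k\binom nk v_k\ \ge\ \sum_k v_k\sum_{j:\ \ell(j)\le k}\binom jk y_j\ =\ \sum_j y_jS_j(v)\ \ge\ \sum_j y_j.$$
Take $v=u$. The first inequality is then an equality: we have $u_k=0$ for $k>n-t$, and (4) with $r=k+t$ makes (3) tight for $k\le n-t$. So is the second: we have $y_j=0$ for $1\le j\le t$ by (6), and $S_j(u)=1$ for every other $j$. ∎

## V. Concluding Remarks

The bound of Zhou, Jiang and Bruck rests on the two monotonicity properties of $\binom jk\big/\binom nk$. Monotonicity in $j$ makes the recursive solution an upper bound, and monotonicity in $k$ makes it feasible. Taking the running maximum of $r-t_\downarrow(r)$ extends the result to all tolerance functions. It would be interesting to know whether the programs obtained by adding constant-weight constraints, as in [5], admit an equally short solution for nonuniform codes.

## References

Statement numbers for [2] and [7] refer to the arXiv versions.

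[1] T. Kløve, "Error correcting codes for the asymmetric channel," Tech. Rep., University of Bergen, 1981, updated 1995.

[2] H. Zhou, A. Jiang, and J. Bruck, "Nonuniform codes for correcting asymmetric errors in data storage," *IEEE Trans. Inf. Theory*, vol. 59, no. 5, 2013; arXiv:1209.0740.

[3] R. R. Varshamov, "Estimates of the number of signals in codes with correction of nonsymmetric errors" (in Russian), *Avtomatika i Telemekhanika*, vol. 25, 1964.

[4] I. Ya. Goldbaum, "Estimate for the number of signals in codes correcting nonsymmetric errors," *Automation and Remote Control*, vol. 32, 1971.

[5] P. Delsarte and P. Piret, "Bounds and constructions for binary asymmetric error-correcting codes," *IEEE Trans. Inf. Theory*, vol. 27, no. 1, pp. 125–128, 1981.

[6] T. Kløve, "Upper bounds on codes correcting asymmetric errors," *IEEE Trans. Inf. Theory*, vol. 27, no. 1, pp. 128–131, 1981.

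[7] A. Fazeli, A. Vardy, and E. Yaakobi, "Generalized sphere packing bound," *IEEE Trans. Inf. Theory*, vol. 61, no. 5, 2015; arXiv:1401.6496.

[8] J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in *Combinatorial Structures and Their Applications*. New York: Gordon and Breach, 1970, pp. 69–87.
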